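# From Nash to Proper Equilibria in Imperfect Information Games: Learning Refinements via Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we ask whether players who observe only their own moves and payoffs can learn a proper equilibrium, Myerson's refinement of Nash equilibrium. We settle the question for monotone imperfect information games, which include all finite two-player zero-sum games with perfect recall. We first show that no algorithm approaches the proper equilibria at rate $o(t^{-1/3})$ from $t$ sampled plays, even in $2\times3$ games whose Nash equilibria are known in advance. We then prove an error bound for games with trembles, and derive from it a first-order method that converges linearly to an exact proper equilibrium. Finally, we turn this method into an uncoupled rule with bandit feedback whose played strategies approach the proper equilibria almost surely at rate $\tilde O(t^{-1/3})$. Every limit point of its behavior strategies is quasi-perfect, hence sequential. No genericity or uniqueness is assumed.

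## 1 Introduction

This paper is about learning equilibrium refinements by self-play. A Nash equilibrium of a zero-sum game guarantees the value, but it need not punish a mistake, and it may behave irrationally off the equilibrium path. A proper equilibrium (Myerson, 1978) is a limit of play in which every mistake occurs and costlier mistakes are far less likely than cheaper ones. It induces sequentially rational play in the game tree (van Damme, 1984). In zero-sum matrix games it exploits mistakes in the lexicographically best way (van Damme, 1991).

Proper equilibria of two-player zero-sum games can be computed when the payoffs are known exactly (Miltersen & Sørensen, 2008). Learning them raises two difficulties. First, they are determined by exact ties between payoffs, which any estimation error destroys. Second, they depend on the payoffs of mistakes, which converging players must stop making. We know of no earlier guarantee of convergence to a proper or quasi-perfect equilibrium from sampled play, at any rate.

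We show that this is possible, and determine the best exponent. Our results are the following:

- We prove that the rate $o(t^{-1/3})$ is unattainable from sampled play, even for a central learner who sees all actions (Theorem 4.1).
- We prove an error bound that relates approximate equilibria of games with trembles to one fixed polytope of exact proper equilibria (Theorem 5.2).
- We show that regularizing toward the previous solution while halving the trembles converges linearly to a proper equilibrium (Theorem 6.2).
- We give an uncoupled rule that has no game-dependent parameters and converges in the last iterate in every monotone game. Its rate is $t^{-1/3}\log^6t$ with bandit feedback and $\exp(-t/\log^5t)$ with exact feedback (Theorem 7.1).

These rates hold from a time that depends on the game. Section 4 explains why this dependence is unavoidable.

### 1.1 Related Work

Three lines of work are relevant: (i) exact computation of refinements, (ii) iterative methods for refinements, and (iii) last-iterate convergence to Nash equilibria.

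**Exact computation of refinements.** Kohlberg & Mertens (1986) obtain proper equilibria by restricting each player to a permutahedron of mixed strategies. Jansen (1993) shows that the proper equilibria of a bimatrix game form a finite union of polytopes. In game trees, Zhang et al. (2026) and Hou et al. (2026) show that properness can be imposed on sequences instead of pure strategies, and Zhang et al. derive an efficient perturbed best response. Our trembles combine these ideas. In particular Lemma C.2 is in substance theirs, and we prove it for completeness. All of this work assumes that the game is known.

**Iterative methods for refinements.** Farina et al. (2017) and Kroer et al. (2017) solve games with trembles of a fixed size. The closest work is that of Bernasconi et al. (2022). With exact gradients, they converge to an extensive-form perfect equilibrium of a two-player zero-sum game by letting a regularizer vanish much faster than the trembles. That refinement implies neither properness nor quasi-perfection (Mertens, 1995). Abernethy et al. (2024) show that multiplicative weights converge to the lexicographic maximum of a known polytope, which covers proper strategies of known zero-sum matrix games. They also show that minimizers of the underlying exponential loss can converge arbitrarily slowly.

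**Last-iterate convergence to Nash equilibria.** With exact feedback, linear rates with game-dependent constants are known (Gilpin et al., 2012; Lee et al., 2021). With bandit feedback, Cai et al. (2023) and Fiegel et al. (2025; 2026) study worst-case rates for the Nash gap, reaching $\tilde O(t^{-1/4})$. Hait et al. (2026) treat observed actions. These results give no refinement guarantee.

We use two techniques from this literature. Perolat et al. (2020) solve monotone imperfect information games by adding a regularizer and repeatedly re-centering it at the last solution, a form of the proximal point method (Rockafellar, 1976). We use their class of games and a Euclidean version of this iteration. Cai et al. (2025) use linearity of payoffs to recover the feedback at one profile while playing another, as we do in Section 7.

## 2 Warming up: A Matrix Game

This section describes the results informally on an example.

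**Background.** For $\theta\in[1/3,2/3]$, let $\Gamma_\theta$ be the zero-sum game in which the row player has expected payoffs
$$\begin{pmatrix}0&1-\theta&0\\0&0&\theta\end{pmatrix}.$$
The nonzero entries are paid as $1-\xi$ and $\xi$, where chance draws $\xi\sim\mathrm{Bernoulli}(\theta)$. Let $p$ be the probability of the top row. The Nash equilibria are the profiles that use only the first column, whatever $p$ and $\theta$ are. The other two columns are mistakes, with costs $p(1-\theta)$ and $(1-p)\theta$. The unique proper equilibrium equalizes these costs, so $p=\theta$.

**The cost of sampling.** Play that stays within $\delta$ of this equilibrium makes at most about $\delta t$ mistakes in $t$ episodes. It therefore locates $\theta$ only to within $(\delta t)^{-1/2}$. This is at most $\delta$ only if $\delta\ge t^{-1/3}$.

**Trembles on two scales.** We force each player to tremble with total probability $\delta$. The player distributes this probability in proportions $1,\varepsilon,\varepsilon^2,\dots$, in an order of their choice. Once $\varepsilon$ is small, the equilibria of this game are within $O(\delta)$ of exact proper equilibria. So the accuracy is set by $\delta$, and $\varepsilon$ can decrease very slowly.

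**Re-centering.** The incentive to move $p$ toward $\theta$ has size about $\delta$. A regularizer with a fixed center must be weaker than this, which makes the regularized game hard to solve. We instead center the regularizer at the solution for $2\delta$. With strength $\eta$, it then exerts a force of only $O(\eta\delta)$. A small constant $\eta$ therefore works at every scale.

## 3 Background in Sequential Games and Refinements

We consider a finite game tree with $N$ players, chance moves and perfect recall. Norms and distances are Euclidean, and logarithms are natural.

**Realization plans.** A *sequence* of player $i$ is either $\varnothing$ or a pair $Ia$, where $I$ is an information set of $i$ and $a$ is an action at $I$. Let $\Sigma_i$ be the set of sequences and $n=\sum_i|\Sigma_i|$. Let $\sigma_I$ be the last own move before $I$, or $\varnothing$ if there is none. The realization plans of player $i$ (von Stengel, 1996) form the polytope
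$$X_i=\Big\{x\in\mathbb R_{\ge0}^{\Sigma_i}:\ x(\varnothing)=1,\ \ \sum_ax(Ia)=x(\sigma_I)\text{ for all }I\Big\}.$$
Its vertex set $S_i$ consists of the $0/1$ plans, which are the reduced pure strategies. A positive plan $x$ corresponds to the behavior strategy $\pi(x)(a\mid I)=x(Ia)/x(\sigma_I)$. We write $X=\prod_iX_i$.

**Payoff vectors.** A leaf $\ell$ has payoffs $r^i(\ell)\in[-1,1]$, chance probability $\rho(\ell)$ and last own moves $\sigma_i(\ell)$. The expected payoff of player $i$ is $\langle x^i,g^i(x)\rangle$, where
$$g^i(x)(\sigma)=\sum_{\ell:\,\sigma_i(\ell)=\sigma}r^i(\ell)\,\rho(\ell)\prod_{i'\ne i}x^{i'}(\sigma_{i'}(\ell)).$$
Let $T$ be the linear space parallel to the affine hull of $X$, and let $\Pi$ denote Euclidean projection. We set $F(x)=\Pi_T\,g(x)$. Replacing $g^i$ by $F^i$ shifts the payoffs of all strategies of player $i$ by the same amount.

### 3.1 Monotone Games

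Following Perolat et al. (2020), we call the game *monotone* if
$$\langle g(x)-g(y),x-y\rangle\le0\qquad\text{for all }x,y\in X.$$
Two-player zero-sum games and pairwise zero-sum polymatrix games are monotone. We assume monotonicity throughout. The following fact is probably folklore.

**Lemma 3.1.** There is a skew-symmetric linear map $M:T\to T$ with $F(x)-F(y)=M(x-y)$ on $X$. In particular,
$$\langle F(x),y-x\rangle=\langle F(y),y-x\rangle.\tag{1}$$
(Proof in Appendix A.)

### 3.2 Proper Equilibria

A profile of fully mixed distributions $\mu^i$ on $S_i$, with plans $x^i=\sum_s\mu^i(s)s$, is an *$\alpha$-proper equilibrium* if for all $i$ and $s,s'\in S_i$,
$$\langle s,g^i(x)\rangle<\langle s',g^i(x)\rangle\quad\Longrightarrow\quad\mu^i(s)\le\alpha\,\mu^i(s').$$
Consider sequences $x_k$ of plans of $\alpha_k$-proper equilibria with $\alpha_k\to0$. We write $\mathcal P$ for the set of limits of $x_k$, and $\mathcal B$ for the set of limits of $\pi(x_k)$. These are the normal-form proper equilibria, as plans and as behavior strategies. The unreduced normal form gives the same sets, since splitting or merging duplicate strategies changes $\alpha$ by a bounded factor.

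Every element of $\mathcal B$ is quasi-perfect, and hence is the strategy profile of a sequential equilibrium (van Damme, 1984).

### 3.3 Learning Protocol

In episode $t$ each player chooses $y_t^i\in X_i$, and a leaf $\ell$ is drawn according to $y_t$. With *bandit feedback*, player $i$ observes only $\sigma_i(\ell)$ and $r^i(\ell)$. With *exact feedback*, the player observes $g^i(y_t)$. A rule is *uncoupled* if $y_t^i$ depends only on $X_i$, on $t$ and on the player's own past feedback. Our learning guarantees concern the played profile $y_t$.

## 4 A Lower Bound for Sampled Play

We begin with the negative result. It applies to almost every fixed game in the family of Section 2, so game-dependent constants do not circumvent it.

**Theorem 4.1.** Consider any learning rule, possibly centralized and randomized, that knows the family $(\Gamma_\theta)$ and observes both actions and the payoff in each episode. For Lebesgue-almost every $\theta\in[1/3,2/3]$,
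$$\limsup_{t\to\infty}\,t^{1/3}\operatorname{dist}(y_t,\mathcal P)>0\ \text{ almost surely},\qquad\limsup_{t\to\infty}\,t^{1/3}\,\mathbb E\operatorname{dist}(y_t,\mathcal P)>0.$$
(Proof in Appendix B.)

*Remark.* No rate for the distance to $\mathcal P$ can be uniform over games of a given size. A single player whose two actions have Bernoulli payoffs with means $1/2\pm\zeta$ needs order $\zeta^{-2}$ samples to identify the better one.

## 5 Trembles and an Error Bound

**Trembling strategies.** Fix $\varepsilon\in(0,1/2]$ and a player $i$. Let $w_1,\dots,w_{|\Sigma_i|}$ be the probability vector proportional to $1,\varepsilon,\varepsilon^2,\dots$. A *type* $\tau$ consists of

- an ordering $\sigma_1,\sigma_2,\dots$ of $\Sigma_i$, and
- for each $\sigma\in\Sigma_i$, a pure strategy $s^\tau_\sigma$ with $s^\tau_\sigma(\sigma)=1$.

For $\delta\in(0,1]$, define
$$q_\tau=\sum_kw_k\,s^\tau_{\sigma_k},\qquad Q_i(\varepsilon)=\operatorname{conv}\{q_\tau\}_\tau,\qquad Y_i(\delta,\varepsilon)=(1-\delta)X_i+\delta\,Q_i(\varepsilon).$$
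Let $Q(\varepsilon)$ and $Y(\delta,\varepsilon)\subseteq X$ be the products over the players. Since every $w_k\ge\varepsilon^n$,
$$\text{every coordinate of every point of }Y(\delta,\varepsilon)\text{ is at least }\delta\varepsilon^n.\tag{2}$$

These sets have short descriptions. By Birkhoff's theorem, $Q_i(\varepsilon)$ consists of the sums $\sum_\sigma u_\sigma$ in which each $u_\sigma$ lies in the cone over $X_i$ and $u_\sigma(\sigma)=u_\sigma(\varnothing)=(Dw)_\sigma$, for a doubly stochastic matrix $D$. Projecting onto $Y_i(\delta,\varepsilon)$ is thus a convex quadratic program with $O(|\Sigma_i|^2)$ variables and constraints.

**Equilibria with trembles.** For a payoff error $e\in\mathbb R^n$, let
$$E(\delta,\varepsilon;e)=\{x\in Y(\delta,\varepsilon):\ \langle F(x)+e,\,y-x\rangle\le0\text{ for all }y\in Y(\delta,\varepsilon)\},$$
and write $E(\delta,\varepsilon)=E(\delta,\varepsilon;0)$. This last set is nonempty by Kakutani's theorem, and it is compact and convex by (1). Let $\nu=\max_i\max(|S_i|,|\Sigma_i|)$.

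**Lemma 5.1.** If $\alpha=(2\varepsilon)^{1/(\nu+1)}\le1/(4\nu)$, then every point of $E(\delta,\varepsilon)$ is the plan of an $\alpha$-proper equilibrium. (Proof in Appendix C.)

Lemma 5.1 gives no rate, and it does not apply to approximate solutions. The next theorem addresses both points.

**Theorem 5.2.** There are a nonempty convex polytope $P^*\subseteq\mathcal P$ and constants $\varepsilon_0\in(0,1/2]$ and $\kappa\ge1$ with the following properties. Let $0<\varepsilon\le\varepsilon_0$, $C=\varepsilon^{-\kappa}$ and $0<\delta\le1/C$.

- **(a)** If $\|e\|\le\delta/C$ and $x\in E(\delta,\varepsilon;e)$, then $\operatorname{dist}(x,E(\delta,\varepsilon))\le C\|e\|$.
- **(b)** The Hausdorff distance between $E(\delta,\varepsilon)$ and $P^*$ is at most $C\delta$.
- **(c)** If $x\in E(\delta,\varepsilon)$, $p\in P^*$ and $0\le\lambda<1$, then $(1-\lambda)x+\lambda p\in E((1-\lambda)\delta,\varepsilon)$.

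(Proof in Appendix D.)

Two features matter below: the tolerance in (a) is linear in $\delta$, and $P^*$ does not depend on $\varepsilon$. By decreasing $\varepsilon_0$, we assume from now on that $C\ge\max(2,\operatorname{diam}X,\|M\|)$.

## 6 Convergence to an Exact Proper Equilibrium

**One regularized game.** Fix a center $\bar x\in X$ and a strength $\eta>0$. We restrict play to $Y=Y(\delta,\varepsilon)$ and subtract $\frac\eta2\|x^i-\bar x^i\|^2$ from the payoff of player $i$. We solve this game by projected gradient ascent:
$$z_0=\bar x,\qquad z_{l+1}=\Pi_Y\Big(z_l+\eta^2\big(G_l-\eta(z_l-\bar x)\big)\Big).\tag{3}$$
Here $G_l$ estimates the payoff vector at $z_l$, and we call $\|\Pi_TG_l-F(z_l)\|$ its *error*. Each player can perform their own component of (3).

**Lemma 6.1.** Suppose that $\eta\le1/(1+\|M\|^2)$ and that all errors are at most $\beta$. Let $R=\operatorname{dist}(\bar x,E(\delta,\varepsilon))$. The regularized game has a unique equilibrium $x^*$, and
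$$\|x^*-\bar x\|\le R,\qquad\|z_l-x^*\|\le \exp(-l\eta^3/2)\,R+2\beta/\eta.$$
(Proof in Appendix E.)

**Iterating over the trembles.** Fix $\varepsilon$, a positive integer $j$ and any $x_0\in X$. Write $\delta_k=2^{-k}$. *Stage* $k\ge1$ runs $j^4$ steps of (3) with
$$\delta=\delta_k,\qquad\eta=1/j,\qquad\bar x=x_{k-1},$$
and calls the result $x_k$. The stage is *accurate* if all of its errors are at most $\delta_k/j^2$.

**Theorem 6.2.** Let $\varepsilon\le\varepsilon_0$, $C=\varepsilon^{-\kappa}$ and $j\ge5C^3$. If stages $1,\dots,k$ are accurate, then:

- **(i)** $\operatorname{dist}(x_k,P^*)\le C^2\delta_k$;
- **(ii)** every iterate $z_l$ of stage $k$ satisfies $\operatorname{dist}(z_l,P^*)\le4C^2\delta_k$;
- **(iii)** if $\delta_k\le1/C$, then $\operatorname{dist}(x_k,E(\delta_k,\varepsilon))\le5C^3\delta_k/j$.

If all stages are accurate, then $x_k$ converges to a proper equilibrium $x_\infty$, and $\|x_k-x_\infty\|\le4C^22^{-k}$. (Proof in Appendix E.)

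Every stage has the same number of gradient steps, so the convergence is linear. Neither $\eta$ nor $\varepsilon$ has to vanish.

## 7 Uncoupled Learning

The players do not know which $\varepsilon$ and $j$ are adequate, so they rerun the method with more and more conservative values. The early stages of a run may be far from equilibrium. The players therefore mix these iterates, with a small weight, into the output of the previous run.

**The learning rule.** Play is divided into epochs $j=8,9,\dots$. Let $b_8$ be the profile of uniform behavior strategies. Set $L_j=j$ for bandit feedback and $L_j=2^j$ for exact feedback.

Epoch $j$ runs stages $1,\dots,L_j$ of Section 6 with parameters $j$ and $\varepsilon_j=1/\log j$, starting from $x_0=b_j$. Its output $x_{L_j}$ becomes $b_{j+1}$. Whenever stage $k$ needs an estimate at a point $z$, the players do the following.

1. Set $\lambda=2^{k-L_j}/j$ and $y=(1-\lambda)b_j+\lambda z$.
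2. Play $b_j$ and then $y$, obtaining estimates $\hat g(b_j)$ and $\hat g(y)$.
3. Use $G=\big(\hat g(y)-(1-\lambda)\hat g(b_j)\big)/\lambda$ in (3).

With exact feedback, each profile in step 2 is played once and $\hat g=g$. With bandit feedback, each profile $x$ in step 2 is played $m_j=8^jj^{11}$ times, and $\hat g^i(x)(\sigma)$ is the average of
$$r^i(\ell)\,\mathbf 1\{\sigma_i(\ell)=\sigma\}\,/\,x^i(\sigma).\tag{4}$$

The schedule is the same in all games, and each player computes only their own components. The rule is therefore uncoupled.

**Theorem 7.1.** Suppose that all players of a monotone game follow this rule. There is a time $t_0$, depending on the game, such that the following hold.

- **Bandit feedback.** For every $t_1\ge t_0$, with probability at least $1-1/t_1$,
$$\operatorname{dist}(y_t,\mathcal P)\le t^{-1/3}\log^6t\qquad\text{for all }t\ge t_1.$$
- **Exact feedback.** For all $t\ge t_0$, $\operatorname{dist}(y_t,\mathcal P)\le\exp(-t/\log^5t)$.

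In both cases, almost surely, every limit point of $\pi(y_t)$ lies in $\mathcal B$ and is therefore quasi-perfect and sequential. (Proof in Appendix F.)

The bandit rate thus holds almost surely and in expectation. By Theorem 4.1, it is optimal up to logarithmic factors in both senses.

*Remark.* The theorem gives convergence to a set, and gives no rate for behavior strategies off the equilibrium path. The time $t_0$ can be very large.

## 8 Conclusion

Proper equilibria of monotone imperfect information games can be learned by uncoupled players from their own sampled payoffs, and the optimal last-iterate exponent is $1/3$. The upper bound rests on separating the total probability of trembling from the ratios between trembles. With this separation, a re-centered regularizer can follow the trembles to zero at a geometric rate.

Several questions remain. We do not know the optimal logarithmic factor, or whether $t_0$ can be made polynomial in a natural condition number of the game. It would also be useful to replace the projections by updates that take linear time in the size of the tree.

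## A Proof of Lemma 3.1

The map $F$ is polynomial. Let $J(x):T\to T$ be its derivative at a relative interior point $x$ of $X$. By monotonicity, $J+J^\top$ is negative semidefinite. Since $F^i$ does not depend on $x^i$, the diagonal blocks of $J$ vanish. So $J+J^\top$ has trace zero, and hence is zero.

Differentiating this identity shows that $B(u,v,w)=\langle D^2F(x)[u,v],w\rangle$ is antisymmetric in $(v,w)$. It is also symmetric in $(u,v)$, so $B(u,v,w)=-B(w,u,v)$. Applying this three times gives $B=-B$. Thus $J$ is a constant skew-symmetric map $M$. ∎

## B Proof of Theorem 4.1

**The proper equilibrium.** Take an $\alpha$-proper equilibrium of $\Gamma_\theta$ with $\alpha<1/3$. Let $u_2,u_3$ be the probabilities of columns 2 and 3. Since $0<p<1$, both columns are strictly worse than column 1, so $u_2,u_3\le\alpha$.

If $p>\theta$, column 2 is strictly worse than column 3, so $u_2\le\alpha u_3$. The top row then earns $(1-\theta)u_2<\theta u_3$, which forces $p\le\alpha<\theta$, a contradiction. The case $p<\theta$ is symmetric. So $\mathcal P$ is the single profile with $p=\theta$ and column 1.

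Let $d_t=\operatorname{dist}(y_t,\mathcal P)$. In episode $t$, let $p_t$ be the probability of the top row and $h_t$ the probability of a mistake, meaning column 2 or 3. Then $d_t\ge\max(|p_t-\theta|,h_t)$.

**An estimation bound.** We argue as in the classical proof that superefficiency occurs only on a null set (Le Cam, 1953). Draw $\theta$ uniformly from $[1/3,2/3]$. Let $N_t$ count the mistakes before episode $t$. For $c>0$, put $k=\lceil t^{2/3}\rceil$, $r=ct^{-1/3}$ and
$$A_t(c)=\{N_t\le k,\ |p_t-\theta|\le r\}.$$

Episodes without a mistake have payoff zero. We may therefore generate the process by letting successive mistakes use successive terms of a sequence $\xi_1,\xi_2,\dots$ that is i.i.d. Bernoulli$(\theta)$ given $\theta$. All other randomness is a variable $\omega$ independent of $(\theta,\xi)$.

Let $\hat p(\omega,\xi_1,\dots,\xi_k)$ be the value that $p_t$ would take if all later $\xi$'s were zero. On $\{N_t\le k\}$ we have $p_t=\hat p$. For each fixed $\omega$,
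$$\begin{aligned}\Pr(|\hat p-\theta|\le r)&=3\sum_{v\in\{0,1\}^k}\int_{1/3}^{2/3}\mathbf 1\{|\hat p(\omega,v)-\theta|\le r\}\,\theta^{|v|}(1-\theta)^{k-|v|}\,d\theta\\&\le6r\sum_{l=0}^k\ \max_{\theta\in[1/3,2/3]}\binom kl\theta^l(1-\theta)^{k-l}.\end{aligned}$$
Each binomial probability here is $O(k^{-1/2})$, uniformly in $l$ and $\theta$. The right side is thus $O(r\sqrt k)$. So there is an absolute constant $c_0$ with
$$\Pr(A_t(c))\le c_0c\qquad\text{for all }t\text{ and }c.\tag{5}$$

**The almost sure statement.** The process $N_t-\sum_{u<t}h_u$ is a martingale with bounded increments. By Azuma's inequality and the Borel–Cantelli lemma, it is $o(t^{2/3})$ almost surely. On the event $Z=\{t^{1/3}d_t\to0\}$ we also have $\sum_{u<t}h_u=o(t^{2/3})$. So, almost surely on $Z$, the event $A_t(c)$ holds for all large $t$.

Fatou's lemma and (5) give $\Pr(Z)\le c_0c$ for every $c>0$. Hence $\Pr(Z)=0$, and Fubini's theorem gives the claim.

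**The statement in expectation.** Let $\Theta$ be the set of $\theta$ with $\mathbb E_\theta d_t=o(t^{-1/3})$. For $\theta\in\Theta$ we have $\mathbb E_\theta N_t=o(t^{2/3})$, so Markov's inequality gives $\Pr_\theta(A_t(c))\to1$. By (5), $\Theta$ has prior probability at most $c_0c$ for every $c>0$. ∎

## C Proof of Lemma 5.1

We fix a player and drop the index $i$. For $c\in\mathbb R^\Sigma$, define
$$v(\sigma)=\max\{\langle s,c\rangle:\ s\in S,\ s(\sigma)=1\}.$$
A positive plan $x$ is *$\zeta$-ordered for $c$* if $v(\sigma)<v(\sigma')$ implies $x(\sigma)\le\zeta x(\sigma')$.

For a type $\tau$, let $\mathcal K_\tau$ be the set of $c$ such that
$$\langle s^\tau_\sigma,c\rangle\ge\langle s,c\rangle\ \text{ for all }\sigma\text{ and all }s\in S\text{ with }s(\sigma)=1,\qquad\langle s^\tau_{\sigma_1},c\rangle\ge\langle s^\tau_{\sigma_2},c\rangle\ge\cdots.$$
These polyhedral cones cover $\mathbb R^\Sigma$ and do not depend on $\varepsilon$.

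**Lemma C.1.**

1. The point $q_\tau$ maximizes $\langle\cdot,c\rangle$ over $Q(\varepsilon)$ if and only if $c\in\mathcal K_\tau$.
2. The pure maximizers over $X$ are exactly the strategies $s^\tau_\varnothing$ with $c\in\mathcal K_\tau$.
3. Every maximizer over $Y(\delta,\varepsilon)$ is $2\varepsilon$-ordered for $c$.

*Proof.* (1) Let $v_{(1)}\ge v_{(2)}\ge\cdots$ be the sorted values of $v$. Then
$$\langle q_\tau,c\rangle\le\sum_kw_kv(\sigma_k)\le\sum_kw_kv_{(k)}.$$
The weights are positive and strictly decreasing, so both inequalities are tight exactly when $c\in\mathcal K_\tau$. This happens for at least one $\tau$.

(2) If $c\in\mathcal K_\tau$, then $s^\tau_\varnothing$ is optimal. Replacing it by any other optimal pure strategy preserves $c\in\mathcal K_\tau$.

(3) A maximizer has the form $(1-\delta)z+\delta q$, where $z$ is optimal in $X$ and $q$ is a convex combination of points $q_\tau$ with $c\in\mathcal K_\tau$. It is positive by (2) of Section 5.

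Suppose that $v(\sigma)<v(\sigma')$. Then no optimal pure strategy uses $\sigma$, so $z(\sigma)=0$. Fix $\tau$ with $c\in\mathcal K_\tau$, and let $k$ be the position of $\sigma'$ in its ordering. If $s^\tau_{\sigma_l}(\sigma)=1$, then $v(\sigma_l)\le v(\sigma)<v(\sigma')$, so $l>k$. Hence
$$q_\tau(\sigma)\le\sum_{l>k}w_l\le2\varepsilon w_k\le2\varepsilon\,q_\tau(\sigma').$$
Averaging over $\tau$ proves the claim. ∎

**Lemma C.2** (cf. Zhang et al., 2026; Hou et al., 2026). Let $0<\alpha\le1/(4\nu)$, and let $x$ be $\alpha^{\nu+1}$-ordered for $c$. Then $x=\sum_s\mu(s)s$ for a fully mixed $\mu$ such that $\langle s,c\rangle<\langle s',c\rangle$ implies $\mu(s)\le\alpha\mu(s')$.

*Proof.* **Greedy actions.** By backward induction, define $U(\sigma)=c(\sigma)+\sum_{I:\sigma_I=\sigma}U(I)$ and $U(I)=\max_aU(Ia)$. Telescoping gives
$$\langle s,c\rangle=U(\varnothing)-\sum_{Ia:\,s(Ia)=1}\big(U(I)-U(Ia)\big).$$
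Call $Ia$ *greedy* if $U(Ia)=U(I)$. A pure strategy that follows the path to $\sigma$ and is greedy elsewhere has payoff $v(\sigma)$. It follows that $v(Ia)\le v(\sigma_I)$, with equality exactly for greedy actions.

**Levels.** Let $v_0>\dots>v_J$ be the distinct values of $v$, and put $v_{J+1}=-\infty$. A sequence has *level* $k$ if its value is $v_k$. Let $a_k$ be the smallest coordinate of $x$ at level $k$. Every sequence of level greater than $k$ has $x(\sigma)\le\alpha^{\nu+1}a_k$. In particular, $a_k$ decreases with $k$.

**A floor for every pure strategy.** Define $k(s)$ by $v_{k(s)+1}<\langle s,c\rangle\le v_{k(s)}$. Let $r(s)\in\{1,\dots,\nu\}$ be one plus the number of strategies strictly better than $s$. Put
$$f(s)=a_{k(s)}\,\alpha^{r(s)},\qquad x'=x-\sum_sf(s)s.$$
If $s(\sigma)=1$, then $\sigma$ has level at most $k(s)$, so $f(s)\le\alpha x(\sigma)$. Hence $\frac34x\le x'\le x$. Moreover, $x'$ satisfies the flow equations $\sum_ax'(Ia)=x'(\sigma_I)$.

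**Decomposing the remainder.** We subtract multiples of pure strategies from $x'$ in phases $k=J,\dots,0$, keeping the remainder nonnegative. At the start of phase $k$, the remainder vanishes at all levels greater than $k$.

While some $\sigma$ of level $k$ has a positive remainder, choose a pure strategy that follows the path to $\sigma$, is greedy elsewhere, and uses only positive coordinates. Subtract the largest possible multiple of it. Each subtraction sets a new coordinate to zero, so the phase ends.

We check that such a strategy exists. For $k\ge1$, the total weight subtracted in phases $J,\dots,k$ is at most the sum of $x$ over these levels. This sum is at most $\nu\alpha^{\nu+1}a_{k-1}\le a_{k-1}/4$. So all coordinates of level less than $k$ stay positive during phase $k$. The path to $\sigma$ is positive by the flow equations.

Now let $I$ be an information set whose parent sequence $\sigma_I$ has a positive remainder.

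- If $\sigma_I$ has level less than $k$, any greedy action at $I$ has the same level and is therefore positive.
- If $\sigma_I$ has level $k$, some action at $I$ is positive by the flow equation. Its level must be $k$, so it is greedy.

This gives the required strategy.

**Verification.** Let $h(s)$ be the total weight subtracted for $s$, and let $\mu=f+h$. Then $\mu>0$ and $\sum_s\mu(s)s=x$. The coordinate $\varnothing$ shows that $\mu$ sums to one. Suppose that $\langle s,c\rangle<\langle s',c\rangle$.

- If $h(s)=0$, then $k(s)\ge k(s')$ and $r(s)>r(s')$ give $\mu(s)=f(s)\le\alpha f(s')$.
- If $h(s)>0$, then $s$ uses a sequence $\sigma$ with $v(\sigma)=\langle s,c\rangle$. Its level exceeds $k(s')$, so $\mu(s)\le x(\sigma)\le\alpha^{\nu+1}a_{k(s')}\le\alpha f(s')$.

In both cases $\mu(s)\le\alpha\mu(s')$. ∎

To prove Lemma 5.1, let $x\in E(\delta,\varepsilon)$. Each $x^i$ maximizes $\langle\cdot,g^i(x)\rangle$ over $Y_i(\delta,\varepsilon)$. Apply part 3 of Lemma C.1 and then Lemma C.2 to each player. ∎

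## D Proof of Theorem 5.2

We use the following standard facts.

- **Slices of polyhedra** (Hoffman, 1952). For a closed convex polyhedron $\mathcal G$, let $\mathcal G(u)=\{x:(u,x)\in\mathcal G\}$. There is a constant $H$ such that any two nonempty slices $\mathcal G(u)$ and $\mathcal G(u')$ are within Hausdorff distance $H\|u-u'\|$.
- **Semialgebraic sets** (Bochnak et al., 1998, Chapter 2). Sets defined by first-order formulas over the ordered field of reals are semialgebraic. If finitely many semialgebraic sets cover an interval $(0,a)$, one of them contains an interval $(0,a')$. A real semialgebraic function on $(0,a)$ is less than $\varepsilon^{-\kappa}$ for some $\kappa$ and all small $\varepsilon$.

In Steps 1–3, $\varepsilon\in(0,1/2]$ is fixed and constants may depend on it.

**Step 1: polyhedral pieces.** As in Robinson (1981), we split the graph of the solution map into polyhedra. A type now means a tuple of types, one for each player. We define $q_\tau$, $s^\tau_\varnothing$ and $\mathcal K_\tau$ componentwise. For a nonempty set $\mathcal T$ of types, let
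$$A_{\mathcal T}=\operatorname{conv}\{s^\tau_\varnothing:\tau\in\mathcal T\},\qquad B_{\mathcal T}=\operatorname{conv}\{q_\tau:\tau\in\mathcal T\},\qquad\mathcal K_{\mathcal T}=\bigcap_{\tau\in\mathcal T}\mathcal K_\tau,$$
$$\mathcal G_{\mathcal T}=\big\{(\delta,e,x):\ 0\le\delta\le1,\ \ x\in(1-\delta)A_{\mathcal T}+\delta B_{\mathcal T},\ \ F(x)+e\in\mathcal K_{\mathcal T}\big\}.$$
The first two conditions say that $(\delta,x)$ lies in the convex hull of $\{0\}\times A_{\mathcal T}$ and $\{1\}\times B_{\mathcal T}$. Since $F$ is affine, $\mathcal G_{\mathcal T}$ is a polyhedron.

Let $\mathcal T(c)=\{\tau:c\in\mathcal K_\tau\}$. By Lemma C.1, the maximizers of $\langle\cdot,c\rangle$ over $Y(\delta,\varepsilon)$ form the set $(1-\delta)A_{\mathcal T(c)}+\delta B_{\mathcal T(c)}$. Therefore
$$E(\delta,\varepsilon;e)=\bigcup_{\mathcal T}\mathcal G_{\mathcal T}(\delta,e).\tag{6}$$
The slice
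$$P_{\mathcal T}=\mathcal G_{\mathcal T}(0,0)=\{x\in A_{\mathcal T}:F(x)\in\mathcal K_{\mathcal T}\}$$
does not depend on $\varepsilon$.

**Step 2: property (a).** Let $D_{\mathcal T}$ be the projection of $\mathcal G_{\mathcal T}$ onto $(\delta,e)$, which is a polyhedron. Call $\mathcal T$ *persistent* if $D_{\mathcal T}$ contains points $(\delta_m,e_m)$ with $0<\delta_m\to0$ and $e_m/\delta_m\to0$.

If $\mathcal T$ is persistent, then $D_{\mathcal T}$ contains the origin. The cone generated by a polyhedron containing the origin is closed, so this cone contains $(1,0)$. By convexity, $(\delta,0)\in D_{\mathcal T}$ for all small $\delta$.

There are finitely many sets $\mathcal T$. So for $C$ large enough, the conditions $0<\delta\le1/C$, $\|e\|\le\delta/C$ and $(\delta,e)\in D_{\mathcal T}$ imply that $\mathcal T$ is persistent and that $(\delta,0)\in D_{\mathcal T}$.

For such $\delta$ and $e$, any $x\in E(\delta,\varepsilon;e)$ lies in some $\mathcal G_{\mathcal T}(\delta,e)$ by (6). It is then within $H\|e\|$ of the nonempty set $\mathcal G_{\mathcal T}(\delta,0)\subseteq E(\delta,\varepsilon)$. Taking $C$ larger than all the constants $H$ proves (a).

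**Step 3: properties (b) and (c).** We first show that $E=E(\delta,\varepsilon)$ is a single slice. Take $x^\circ$ in the relative interior of the convex set $E$, and let $\mathcal T=\mathcal T(F(x^\circ))$. For $x\in E$, identity (1) gives
$$0\le\langle F(x),x-x^\circ\rangle=\langle F(x^\circ),x-x^\circ\rangle\le0.\tag{7}$$
So $x$ maximizes $\langle\cdot,F(x^\circ)\rangle$ over $Y(\delta,\varepsilon)$, and hence $x\in(1-\delta)A_{\mathcal T}+\delta B_{\mathcal T}$.

Next let $\tau\in\mathcal T$ and $y=(1-\delta)s^\tau_\varnothing+\delta q_\tau$. By (7), the function $x\mapsto\langle F(x),y-x\rangle$ agrees on $E$ with the affine function $\langle F(x),y-x^\circ\rangle$. It is nonpositive on $E$ and zero at the relative interior point $x^\circ$, so it vanishes on $E$.

Thus $y$ maximizes $\langle\cdot,F(x)\rangle$ over $Y(\delta,\varepsilon)$ for every $x\in E$. Since $\delta>0$, the point $q_\tau$ is then a maximizer over $Q(\varepsilon)$, and Lemma C.1 gives $F(x)\in\mathcal K_\tau$. Together with (6), this proves
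$$E(\delta,\varepsilon)=\mathcal G_{\mathcal T}(\delta,0).\tag{8}$$

For each $\mathcal T$, the set of $\delta$ satisfying (8) is semialgebraic. These sets cover $(0,1)$, so one $\mathcal T$ satisfies (8) for all small $\delta$. By compactness, its slice $P_{\mathcal T}$ at $\delta=0$ is nonempty. The bound on slices gives (b) for $P_{\mathcal T}$. Convexity of $\mathcal G_{\mathcal T}$, applied to $(\delta,0,x)$ and $(0,0,p)$, gives (c).

**Step 4: dependence on $\varepsilon$.** Let $\Phi_{\mathcal T}(\varepsilon,C)$ be the statement that $C\ge1$, that $P_{\mathcal T}$ is nonempty, and that (a)–(c) hold for all $0<\delta\le1/C$ with $P_{\mathcal T}$ in place of $P^*$. The weights $w_k$ are rational functions of $\varepsilon$, so this is a first-order statement. It remains true when $C$ increases.

By Steps 2 and 3, the finitely many sets $\{\varepsilon:\exists C\ \Phi_{\mathcal T}(\varepsilon,C)\}$ cover $(0,1/2]$. So one $\mathcal T$ works for all small $\varepsilon$, and we put $P^*=P_{\mathcal T}$. The infimum of the admissible $C$ is a semialgebraic function of $\varepsilon$. Hence $C=\varepsilon^{-\kappa}$ is admissible for some $\kappa\ge1$ and all small $\varepsilon$.

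**Step 5: $P^*\subseteq\mathcal P$.** Let $p\in P^*$ and $x\in E(\varepsilon^\kappa,\varepsilon)$. By (c), the point $\varepsilon x+(1-\varepsilon)p$ lies in $E(\varepsilon^{\kappa+1},\varepsilon)$. For small $\varepsilon$, Lemma 5.1 makes it the plan of a $(2\varepsilon)^{1/(\nu+1)}$-proper equilibrium. It tends to $p$ as $\varepsilon\to0$. ∎

## E Proofs for Section 6

### E.1 Proof of Lemma 6.1

Define $\Psi(z)=\Pi_Y\big(z+\eta^2(F(z)-\eta(z-\bar x))\big)$ on $X$. Its fixed points are exactly the equilibria of the regularized game. For $u\in T$, skew-symmetry gives
$$\|(1-\eta^3)u+\eta^2Mu\|^2\le\big((1-\eta^3)^2+\eta^4\|M\|^2\big)\|u\|^2\le(1-\eta^3)\|u\|^2,$$
because $\eta^3+\eta\|M\|^2\le1$. So $\Psi$ is a contraction with factor $1-\eta^3/2$, and it has a unique fixed point $x^*$.

For $y\in E(\delta,\varepsilon)$, the equilibrium condition for $x^*$ and identity (1) give
$$\eta\langle x^*-\bar x,y-x^*\rangle\ge\langle F(x^*),y-x^*\rangle=\langle F(y),y-x^*\rangle\ge0.$$
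Hence $\|x^*-\bar x\|\le\|y-\bar x\|$, which proves the first bound.

Adding a vector of $T^\perp$ to the argument of $\Pi_Y$ does not change the projection. So $\|z_{l+1}-\Psi(z_l)\|\le\eta^2\beta$, and
$$\|z_{l+1}-x^*\|\le(1-\eta^3/2)\|z_l-x^*\|+\eta^2\beta.$$
Iterating this inequality proves the second bound. ∎

### E.2 Proof of Theorem 6.2

We use induction on $k$. If $\delta_k>1/C$, any two points of $X$ are within $C\le C^2\delta_k$ of each other, so (i) and (ii) are immediate. This includes $k=0$.

Now let $\delta=\delta_k\le1/C$ and $E=E(\delta,\varepsilon)$. By (i) for $k-1$ and Theorem 5.2(b),
$$R=\operatorname{dist}(x_{k-1},E)\le2C^2\delta+C\delta\le3C^2\delta.$$
Lemma 6.1 applies, since $j\ge5C^3\ge1+\|M\|^2$. The regularized equilibrium $x^*$ belongs to $E(\delta,\varepsilon;e)$ with $e=(x_{k-1}-x^*)/j$, and
$$\|e\|\le3C^2\delta/j\le\delta/C.$$
Theorem 5.2(a) therefore gives $\operatorname{dist}(x^*,E)\le3C^3\delta/j$.

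We apply Lemma 6.1 with $\beta=\delta/j^2$. Since $\exp(-j/2)\le1/j$,
$$\|z_l-x^*\|\le3C^2\delta+2\delta/j\quad\text{for all }l,\qquad\|x_k-x^*\|\le(3C^2+2)\delta/j.$$
Because $C\ge2$, we have $3C^3+3C^2+2\le5C^3$, which proves (iii). Theorem 5.2(b) and $j\ge5C^3$ now give
$$\operatorname{dist}(x_k,P^*)\le(1+C)\delta\le C^2\delta,\qquad\operatorname{dist}(z_l,P^*)\le(3C^2+1+C)\delta\le4C^2\delta.$$
These are (i) and (ii).

Finally, $\|x_k-x_{k-1}\|\le R+\|x_k-x^*\|\le4C^2\delta_k$. The same bound is immediate when $\delta_k>1/C$. Summing over $k$ gives convergence at the stated rate, and the limit lies in $P^*\subseteq\mathcal P$ by (i). ∎

## F Proof of Theorem 7.1

Write $C_j=\varepsilon_j^{-\kappa}=(\log j)^\kappa$. "Large $j$" means beyond a deterministic threshold that depends on the game. For large $j$ we have $\varepsilon_j\le\varepsilon_0$, $j\ge5C_j^3$ and $2^{-L_j}\le1/C_j$. We call an epoch accurate if all of its stages are accurate.

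### F.1 Play in accurate epochs

Let $j$ be large, and suppose that epochs $j-1$ and $j$ are accurate. Put $\Delta=2^{-L_{j-1}}$. Theorem 6.2 for epoch $j-1$ gives $\operatorname{dist}(b_j,P^*)\le C_j^2\Delta$. It also gives a point $b^\circ\in E(\Delta,\varepsilon_{j-1})$ with
$$\|b_j-b^\circ\|\le5C_j^3\Delta/(j-1).$$

Every profile played in epoch $j$ has the form $y=(1-\lambda)b_j+\lambda z$, where $z$ is an iterate of some stage $k$ and $\lambda\in\{0,\,2^{k-L_j}/j\}$. Let $p$ be the point of $P^*$ nearest to $z$. By Theorem 6.2(ii),
$$\lambda\|z-p\|\le4C_j^2\,2^{-L_j}/j\le2C_j^2\Delta/j.$$
The polytope $P^*$ is convex and is the same for both epochs, so
$$\operatorname{dist}(y,\mathcal P)\le\operatorname{dist}(y,P^*)\le2C_j^2\Delta.\tag{9}$$

Next let $y^\circ=(1-\lambda)b^\circ+\lambda p$. By Theorem 5.2(c), $y^\circ\in E((1-\lambda)\Delta,\varepsilon_{j-1})$. The bounds above give $\|y-y^\circ\|\le7C_j^3\Delta/j$. By (2), every coordinate of $y^\circ$ is at least $\frac12\Delta(\log j)^{-n}$. Hence
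$$\max_{i,\sigma}\left|\frac{y^i(\sigma)}{y^{\circ i}(\sigma)}-1\right|\le\frac{14(\log j)^{3\kappa+n}}j.\tag{10}$$

Suppose that all large epochs are accurate. Behavior probabilities are ratios of coordinates, so (10) gives $\pi(y_t)-\pi(y_t^\circ)\to0$. By Lemma 5.1, $y_t^\circ$ is the plan of an $\alpha_t$-proper equilibrium with $\alpha_t\to0$. Every limit point of $\pi(y_t)$ therefore lies in $\mathcal B$.

### F.2 Exact feedback

Since $F$ is affine,
$$F(z)=\big(F(y)-(1-\lambda)F(b_j)\big)/\lambda.\tag{11}$$
With exact feedback all errors are thus zero, and every epoch is accurate.

Epoch $j$ has $2\cdot2^jj^4$ episodes. For large $j$, an episode $t$ of epoch $j$ satisfies $2^j\le t\le4\cdot2^jj^4$. Consequently,
$$L_{j-1}=2^{j-1}\ge\frac t{8(\log_2t)^4}.$$
The right side of (9) is then at most $\exp(-t/\log^5t)$ for all large $t$.

### F.3 Bandit feedback

Whatever the earlier samples were, $b_j\in Y(2^{1-j},\varepsilon_{j-1})$ for $j\ge9$. By (2) and $\lambda\le1/2$, every coordinate of every profile played in a large epoch $j$ is at least $1/W$, where $W=j2^j$.

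Condition on the past at the start of a batch of $m_j$ plays of a profile $x$. The variables (4) are then i.i.d. with mean $g^i(x)(\sigma)$, and they are bounded by $W$ in absolute value. Their second moment is at most $W$, because $\Pr(\sigma_i(\ell)=\sigma)\le x^i(\sigma)$. With $u=2^{-j}j^{-4}$, Bernstein's inequality gives
$$\Pr\big(|\hat g^i(x)(\sigma)-g^i(x)(\sigma)|>u\big)\le2\exp\Big(-\frac{m_ju^2}{4W}\Big)=2\exp(-j^2/4).$$

Epoch $j$ has $2j^5$ batches. So with probability at least $1-4nj^5\exp(-j^2/4)$, every estimated coordinate in the epoch is within $u$ of its mean. By (11), every error in stage $k$ is then at most
$$\frac{2\sqrt n\,u}\lambda=\frac{2\sqrt n\,\delta_k}{j^3}\le\frac{\delta_k}{j^2}$$
for large $j$, so the epoch is accurate. The failure probabilities are summable. Almost surely, all large epochs are therefore accurate, and F.1 gives the claim about behavior strategies.

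Epoch $j$ has $2\cdot8^jj^{16}$ episodes. For large $j$, an episode $t$ of epoch $j$ satisfies $8^j\le t\le3\cdot8^jj^{16}$. Hence $j\le\log t$ and $\Delta=2^{1-j}\le3j^{16/3}t^{-1/3}$. If epochs $j-1$ and $j$ are accurate, (9) gives
$$\operatorname{dist}(y_t,\mathcal P)\le6(\log j)^{2\kappa}j^{16/3}\,t^{-1/3}\le t^{-1/3}\log^6t$$
for large $j$.

Finally, let $t_1$ lie in a large epoch $j$. The probability that some epoch from $j-1$ onward is inaccurate is at most
$$\sum_{l\ge j-1}4nl^5\exp(-l^2/4)\le\frac1{3\cdot8^jj^{16}}\le\frac1{t_1}.$$
This completes the proof. ∎
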